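\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\ex}{\rightsquigarrow}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\proofpart}[1]{\medskip\noindent\textit{#1.}\ }

\begin{document}

\title{The twisted Khovanov spectra are not 4-periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar, Scaduto and Stoffregen assigned to a link a sequence of spectra $X_0,X_1,X_2,\dots$, which refine alternately the even and the odd Khovanov homology. Rajapakse showed that the second Steenrod square on $X_l$ depends only on $l$ modulo $4$, and asked whether the same is true of the stable homotopy type. We prove that it is not: for every $l$ there is a knot for which $X_l$ and $X_{l+4}$ are not equivalent. The knot encodes the configuration space of four points in a complete graph. Once the constants in the cube of resolutions are absorbed by transport along paths, the parameter $\pi$ of the unified theory becomes the sign of a permutation of the points, and a Pontryagin class tells the two spectra apart.
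\end{abstract}

\maketitle

\section{Introduction}

The Jones polynomial has two well-known categorifications, the even homology of Khovanov \cite{Kh} and the odd homology of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. Putyra \cite{Put} placed both in a family with three parameters, which has eight specializations to the integers. Lubawski and Putyra \cite{LP} then found an auxiliary grading that absorbs all the parameters except for one involution $\pi$. Hence only two of the specializations are different, and they come from the \emph{unified} homology over $\Z_\pi=\Z[\pi]/(\pi^2-1)$ by setting $\pi=\pm1$.

The question of how many specializations there are comes back in stable homotopy theory. Lipshitz and Sarkar \cite{LS} refined the even homology to a spectrum. Sarkar, Scaduto and Stoffregen \cite{SSS}, building on \cite{LLS}, refined the unified homology. On a sphere $\pi$ can act by reflecting any number $l$ of coordinates, so they obtained spectra $X_l^j(L)$ for all $l\geq0$, where $j$ is the quantum degree. These refine the even homology for even $l$ and the odd homology for odd $l$. They asked whether $X_l$ depends only on the parity of $l$.

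Rajapakse \cite{Raj} showed that it does not, by computing the second Steenrod square (see also \cite{Sch}). The same paper proves that this operation depends only on $l$ modulo $4$, determines the spectra for all $l$ and all knots with at most $11$ crossings, and asks whether the stable homotopy type of $X_l^j(L)$ depends only on $l$ modulo $4$ \cite[Question 1.8]{Raj}.

We answer this question in the negative. For every $l\geq0$ we construct a knot $K$ and an integer $j$ such that
\[
 X_l^j(K)\not\simeq X_{l+4}^j(K),
\]
see Theorem~\ref{thm:main}. We do not decide whether the sequence has a larger period.

We normalize each vertex of the cube along a path to a fixed corner, a step that resembles the grading shifts in \cite{LP}. This absorbs the constants on the edges, and what remains is the factor acquired when two circles change places. We apply it to a region of the cube that is not simply connected. The region models configurations of four points in a graph, and the remaining factor turns out to be $\pi$ raised to the parity of a permutation. For a suitable graph, four copies of the sign line bundle do not form a trivial spherical fibration.

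The main difficulty is that such a region is only a small subquotient of the Khovanov complex. We isolate it by building a new knot, whose spectrum in the lowest quantum degree is a prescribed homotopy colimit of partial resolutions of a given diagram. The building block is a long twist on four strands. That long twists approximate a projector onto split tangles is due to Rozansky \cite{Roz}, see also Willis \cite{Wil}; we need only the leading term and compute it directly. Extreme degrees were related to simplicial complexes in \cite{GMS,CS}. The degree used here is not the extreme one of the diagram, and this is what leaves room for monodromy.

\subsection*{Organization of the paper}
Section~\ref{sec:basic} recalls the unified spectrum and sets up a calculus for its lowest degree. In Section~\ref{sec:tie} we tie pairs of crossings together, and in Section~\ref{sec:colim} we use this to realize homotopy colimits. Section~\ref{sec:conf} describes a diagram that models a configuration space and computes its monodromy. The main theorem is proved in the last section.

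\section{Basic definitions}\label{sec:basic}

\subsection{The unified spectrum and its twists}
We follow \cite[\S2]{SSS}. Decorate each crossing of a diagram $D$ with an arrow. A complete resolution is assigned the $\Z_\pi$-algebra generated by its circles, with relations $x^2=0$ and $xy=\pi yx$. A merge identifies two generators. A split multiplies on the left by $x_1+\pi x_2$, where $x_1$ and $x_2$ are the circles at the tail and the head of the arrow.

These maps are multiplied by an \emph{edge assignment} $\epsilon$ with values in $\{1,\pi\}$, whose product around each square face is a prescribed element $\psi$. We fix one of the two conventions for $\psi$, and we need only two facts about it. If a face merges three circles into one, then $\psi=1$. If a face is a ladybug (a circle with two interlaced arrows), then $\psi$ depends only on the isotopy class in $S^2$ of that circle with its two arrows.

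Let $C_2=\{1,\pi\}$. In \cite{SSS} the cube is lifted to a Burnside functor, and then to a homotopy coherent cube of wedges of spheres with a free $C_2$-action. Its arrows point from $1$-resolutions to $0$-resolutions. We write $\X(D)$ for its total cofiber, regarded as a spectrum with a $C_2$-action. The cellular cochain complex of $\X(D)$ is the unified Khovanov complex, and the empty diagram gives $(C_2)_+$. Put $T_l=\Sigma^{-l}S^{l\cdot\sgn}$. Up to a suspension that does not depend on $l$,
\begin{equation}\label{eq:twist}
 X_l(D)\simeq(\X(D)\wedge T_l)_{hC_2}.
\end{equation}
Indeed, dividing the doubled cube of spheres times $S^{l\cdot\sgn}$ by $C_2$ has the effect of reflecting $l$ coordinates at every occurrence of $\pi$, which is how $X_l$ is defined in \cite{SSS}.

\subsection{Marked crossings and expansions}
We use the framed form of the quantum grading \cite{Vir}. A $1$-resolved crossing contributes $+1$ to the \emph{degree} of a generator and a $0$-resolved one contributes $-1$. A circle contributes $-2$ if it occurs in the monomial and $+2$ if it does not. The degree equals $2j-3w$, where $j$ is the quantum degree and $w$ the writhe. Write $\X^d$ for the summand of degree $d$, and $\low\X$ for the least $d$ such that $\X^d$ is not contractible. Multiplication by $t^s$ means raising degrees by $s$. We suppress suspensions when they play no role.

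Suppose a set $V$ of crossings of $D$ is \emph{marked}. For $I\subset V$ let $D_I$ be the diagram in which the crossings of $I$ are $0$-resolved and the other marked crossings are $1$-resolved. Taking total cofibers in the unmarked directions gives a cube
\[
 \X_D\colon I\longmapsto t^{|V|-2|I|}\X(D_I),
\]
covariant in $I$, with total cofiber $\X(D)$. A cube that is contractible outside a convex subset of $2^V$ is determined by its restriction to that subset.

Let $\tau$ be a tangle diagram without marked crossings. An \emph{expansion} $\tau\ex\sum t^{s_i}\tau_i$ means that, for every marked diagram containing $\tau$, the cube has a finite filtration whose quotients are the cubes obtained by replacing $\tau$ with $\tau_i$, shifted by $s_i$. The first term is the bottom of the filtration, so it maps to the whole cube. If there is only one term, we write an equality.

\begin{lemma}\label{lem:rules}
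The following rules hold away from marked crossings.
\begin{enumerate}
\item A crossing expands as $t^{-1}(\text{$0$-resolution})+t\,(\text{$1$-resolution})$.
\item A circle expands as $t^{-2}+t^2$.
\item The second and third Reidemeister moves are equalities. Removing a kink gives the factor $t^{-3}$ if its $0$-resolution has the extra circle, and $t^3$ otherwise.
\end{enumerate}
In particular, isotopic oriented tangles of writhes $w$ and $w'$ satisfy $\tau=t^{3(w'-w)}\tau'$.
\end{lemma}
\begin{proof}
The first rule is the definition of a total cofiber. For the second, write the new circle last in each monomial; the Burnside functor is then a sum of two copies of the old one. The third is the invariance theorem of \cite{SSS}, and we need only note that it holds for cubes. As in \cite[\S6]{LS}, the equivalences are composed of isomorphisms of Burnside functors and of removals of acyclic subfunctors and quotient functors. These are specified by resolutions and labels inside the disk where the move takes place, and they are acyclic for each resolution of the marked crossings separately.
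\end{proof}

We read tangles from left to right. Let $\sigma$ be the crossing of two strands whose $1$-resolution is the identity $1$ and whose $0$-resolution is the turnback $e$. Then $e\sigma^{\pm1}=t^{\mp3}e$, and induction gives, for $n\geq0$,
\begin{equation}\label{eq:two}
 \sigma^n\ex\sum_{i=0}^{n-1}t^{2-3n+4i}e+t^n1,
 \qquad
 \sigma^{-n}\ex t^{-n}1+\sum_{i=0}^{n-1}t^{2-n+4i}e.
\end{equation}

\section{Tying two crossings}\label{sec:tie}

On four strands we have crossings $\sigma_i$ and turnbacks $e_i=u_iu_i^*$ for $i=1,2,3$. Here $u_i$ has four ends on the left and two on the right, and the star denotes reflection. Let $\mu_0=(12)(34)$ and $\mu_1=(14)(23)$ be the crossingless matchings with four ends on the left. Put $\delta=\sigma_1\sigma_2\sigma_3$, so that $\delta^4$ is the full twist, and
\[
 W=t^{12N-1}\sigma_2\delta^{4N}.
\]
Call a term $t^s\tau$ \emph{remote} if $s\geq8N-2$ and $\tau$ belongs to a fixed finite list of diagrams, independent of $N$.

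\begin{lemma}\label{lem:wire}
For $N\geq1$ there are expansions
\begin{align*}
 W&\ex\mu_1\mu_1^*+(\text{terms }t^h\mu_a\mu_b^*\text{ with }h\geq4)+(\text{remote terms}),\tag{a}\\
 e_1We_3&\ex(\text{terms }t^h\mu_0\mu_0^*\text{ with }h\geq4)+(\text{remote terms}).\tag{b}
\end{align*}
\end{lemma}
\begin{proof}
A cap slides through a full twist, and comparing writhes gives $u_i^*\delta^4=t^{-6}\sigma^2u_i^*$. Thus \eqref{eq:two} implies
\begin{equation}\label{eq:cap}
 e_i\delta^{4m}\ex\sum_{p=0}^{2m-1}t^{2-12m+4p}\mu\mu^*+t^{-4m}e_i,
\end{equation}
where $\mu=\mu_1$ for $i=2$ and $\mu=\mu_0$ otherwise. Second Reidemeister moves give $\mu_0^*\sigma_2\sigma_3=\mu_1^*$ and $\mu_1^*\sigma_1\sigma_2=\mu_0^*$. Removing one kink as well, we get $\mu_a^*\delta=t^{-3}\mu_{1-a}^*$.

Resolve the crossings of $\delta^{4N}$ from the left, stopping at the first $0$-resolution:
\[
 \delta^{4N}\ex\sum_{r=0}^{4N-1}t^{3r}\big(t^{-1}e_1\sigma_2\sigma_3+e_2\sigma_3+t\,e_3\big)\delta^{4N-1-r}+t^{12N}1.
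\]
Write $4N-1-r=4m+\rho$ with $0\leq\rho\leq3$, move the central braid $\delta^{4m}$ next to $e_i$, and apply \eqref{eq:cap}. The last term of \eqref{eq:cap} yields diagrams with at most $11$ crossings and exponents at least $-4N-1$. In the other terms we use
\[
 t^{-1}\mu_0^*\sigma_2\sigma_3=t^{-1}\mu_1^*,\qquad \mu_1^*\sigma_3\ex t^{-1}\mu_0^*+t\mu_1^*,
\]
and then remove $\delta^\rho$. This gives tangles $\mu_a\mu_b^*$ with exponents at least
\[
 3r+2-12m-1-3\rho=4-12N+6r.
\]

Now $W\ex t^{12N-2}e_2\delta^{4N}+t^{12N}\delta^{4N}$. Applying \eqref{eq:cap} to the first summand and the above to the second proves (a). For (b) we have $e_1We_3=t^{12N-1}e_1\delta^{4N}\sigma_2e_3$. Apply \eqref{eq:cap} and note that the crossing in $\mu_0^*\sigma_2e_3$ is a kink, so that $\mu_0^*\sigma_2e_3=t^3\mu_0^*$.
\end{proof}

\begin{definition}
Let $x$ and $y$ be marked crossings. By a planar isotopy draw $x$ as $\sigma_1\mu_1$ and $y$ as $\mu_1^*\sigma_3$. Push the cap $\mu_1^*$ over the rest of the diagram, avoiding marked crossings, until it faces $\mu_1$. To \emph{tie} $x$ and $y$ is to replace the resulting box $\mu_1\mu_1^*$ with $\sigma_2\delta^{4N}$. Several pairs are tied one after another, avoiding the earlier boxes.
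\end{definition}

The effect of a tie is to forbid the resolutions in which both crossings are $0$-resolved.

\begin{proposition}\label{prop:tie}
Let the marked crossings of $D$ be divided into $m$ pairs, and let $v(I)$ be the number of pairs contained in $I$. Suppose that
\[
 \low\X_D(I)\geq d\ \text{ if }v(I)=0,\qquad \low\X_D(I)>d-2v(I)\ \text{ if }v(I)>0.
\]
Tie all pairs to get a diagram $L$, and put $d'=d-m(12N-1)$. If $N$ is large, then $\low\X(L)\geq d'$, and $\X^{d'}(L)$ is a suspension of the total cofiber of the cube that agrees with $\X_D^d$ where $v=0$ and is contractible elsewhere.
\end{proposition}
\begin{proof}
Shift degrees so that every box contains $W$. The first terms of (a), followed by retraction of the caps, give a map of cubes $\varphi\colon\X_D\to\X_L$.

Fix $I$. Expand a box by (b) if its pair lies in $I$, sliding $e_3$ along the four strands to the box, and by (a) otherwise. A term with a remote factor has $\low>d$ once $N$ is large, because only finitely many diagrams occur and all other factors have nonnegative exponents.

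In any other term we retract the caps and remove the circles next to the marked crossings. This leaves terms $t^h\X_D(I')$, where $h$ is a sum of contributions of the pairs. The first term of (a) contributes $0$ and does not change the resolution of its pair. A term of (b) contributes at least $4$.

Consider one of the other terms $t^{h'}\mu_a\mu_b^*$ of (a). If $x$ is $1$-resolved in $I$, it receives the resolution $a$ in $I'$; this does not decrease the contribution, as a $1$-resolution has the larger shift. If $x$ is $0$-resolved, it remains so, and at most one circle appears, which decreases the contribution by at most $2$. The same holds for $y$, and at most one of the two is $0$-resolved. So the contribution is at least $h'-2\geq2$.

Hence every term other than the product of first terms has $h\geq\max(2,2v(I'))$, and by assumption it has $\low>d$. Thus, in degrees at most $d$, the map $\varphi$ is an equivalence where $v=0$, and $\X_L$ is contractible where $v>0$.
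\end{proof}

\section{Homotopy colimits}\label{sec:colim}

We need an auxiliary diagram that detects whether at least one of $n$ crossings is $0$-resolved. Let $U$ be the tangle obtained by placing an unmarked $\sigma^{-1}$ above a marked $\sigma$ and joining the two lower ends of the former to the two upper ends of the latter. Let $M_n$ be the annular closure of $\sigma U^n$. We call its $n$ marked crossings \emph{leaves}, and put $m_n=-2n-3$.

\begin{lemma}\label{lem:gadget}
For any marked diagram $D$ we have
\[
 \low\X_{D\sqcup M_n}(I,J)\geq\low\X_D(I)+m_n,
\]
and the bound improves by $4$ when $J=\emptyset$. On the poset of pairs $(I,J)$ with $\low\X_D(I)\geq d$ and $J\neq\emptyset$, the functor $\X^{d+m_n}_{D\sqcup M_n}$ is equivalent to a suspension of $(I,J)\mapsto\X_D^d(I)$.
\end{lemma}
\begin{proof}
With its shift included, $U$ becomes $t^{-1}\sigma^{-1}$ if the leaf is $0$-resolved and $t^{-2}1$ if it is $1$-resolved. If the leaf is left unresolved, then $U=e$ by a second Reidemeister move.

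Put $p=|J|$. The resolved diagram is the closure of $t^{p-2n}\sigma^{1-p}$. For $p=0$ it expands into monomials of exponent at least $m_n+4$. For $p\geq1$, by \eqref{eq:two}, the first monomial has exponent $m_n$ and all others have larger exponents. This proves the bounds.

The cofiber of an edge $J\to J\cup\{a\}$ is a circle with kinks, whose least exponent is $m_n+4p$. So for $p\geq1$ the edge is an equivalence in degree $d+m_n$. The functor is therefore pulled back from the face where $J$ contains all leaves. There the first term of the expansion identifies it with $\X_D^d$.
\end{proof}

\begin{theorem}\label{thm:colim}
Let $D$ be a diagram with marked crossings $V$, let $Z$ be a finite nonempty poset, and let $f\colon Z\to2^V$ preserve order. Suppose that $\low\X_D(I)\geq d$ whenever $I$ is contained in some $f(z)$. Then there are a knot diagram $K$ and integers $a,d'$ with
\[
 \X^{d'}(K)\simeq\Sigma^a\hocolim_{z\in Z}\X_D^d(f(z))
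\]
as spectra with a $C_2$-action.
\end{theorem}
\begin{proof}
Write $F=\X_D^d$. We first construct a link $L$ with this property and with $\low\X(L)\geq d'$.

\proofpart{Step 1: the diagram}
Suppose that $f$ is the inclusion of a downward closed family $\A\subset2^V$. Choose $g$ with $\low\X_D(I)\geq d-g$ for all $I\subset V$, and choose $k\geq1$ with $2k>g$. For each minimal subset $S\subset V$ not in $\A$, add $k$ split copies of $M_{|S|}$ with leaves indexed by $S$.

Draw each $a\in V$ as $\sigma^{-1}$. For every leaf indexed by $a$, insert a new marked crossing $\sigma^{-1}$ in series with $a$, called a \emph{reader}, and pair it with that leaf. Finally, $0$-resolve the crossings of $V$. Call the result $D'$.

Let $\rho$ and $J$ be the sets of $0$-resolved readers and leaves, and let $R(\rho)$ be the set of $a\in V$ all of whose readers lie in $\rho$. The resolved diagram consists of $D_{R(\rho)}$, some small circles, and the resolved copies of $M_{|S|}$. Each small circle comes from an additional $1$-resolution, so the two changes of the lowest degree cancel. Let $d_1$ be $d$, minus the number of marked crossings of $D'$ that are readers, plus the sum of all the $m_{|S|}$, adjusted by the constant shift from resolving $V$.

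If $R(\rho)\in\A$, then $\low\X_{D'}(\rho,J)\geq d_1$. Otherwise $R(\rho)$ contains some $S$. Each of the $k$ corresponding copies then either has a leaf in $J$, and so contributes to $v$, or has none, and so raises the bound by $4$. Hence
\[
 \low\X_{D'}(\rho,J)+2v\geq d_1-g+2k>d_1.
\]
Proposition~\ref{prop:tie} therefore applies to $D'$ and produces a link $L$.

Among the resolutions with $v=0$, the cube $\X_{D'}^{d_1}$ is supported on the convex set
\[
 Q=\{(\rho,J): v=0\text{ and every copy of every }M_{|S|}\text{ has a leaf in }J\}.
\]
On $Q$ we have $R(\rho)\in\A$, and we claim that the cube is $F(R(\rho))$. Lemma~\ref{lem:gadget} removes the copies of $M_{|S|}$. Next regard the crossings of $V$ as marked again, with cube $\widetilde F(I,\rho)$, and consider the natural maps
\[
 \widetilde F(V,\rho)\longleftarrow\widetilde F(R(\rho),\rho)\longrightarrow\widetilde F(R(\rho),\text{all readers})=F(R(\rho)).
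\]
They are composed of edges at crossings $\sigma^{-1}$ that lie in series with a turnback. The cofiber of such an edge has a kink with factor $t^3$, which puts it $4$ above the lowest degree. So both maps are equivalences, proving the claim.

Thus the lowest part of $\X(L)$ is $\Phi(F)$, the total cofiber of $F\circ R$ extended by zero from $Q$.

\proofpart{Step 2: the colimit}
The functor $\Phi$ from diagrams of spectra on $\A$ to spectra preserves colimits. It is therefore the colimit weighted by $I\mapsto\Phi(P_I)$, where $P_I(I')$ is $\Sph$ for $I'\supset I$ and is zero otherwise. The spectrum $\Phi(P_I)$ has one cell for each $(\rho,J)\in Q$ in which the readers of $I$ are $0$-resolved.

Filter it by $J$. If a leaf indexed by an element outside $I$ is not in $J$, then its reader is unconstrained, and that quotient is contractible. So only one $J$ remains, namely the set of all leaves indexed outside $I$. It meets every copy because $I\in\A$, and it determines $\rho$. Hence $\Phi(P_I)$ is a sphere.

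Let $I\cup\{a\}\in\A$ with $a\notin I$. The cofiber of $\Phi(P_{I\cup\{a\}})\to\Phi(P_I)$ is filtered by the resolutions of the readers of $a$, and in each quotient some reader of $a$ is $1$-resolved. In the corresponding copy of $M_{|S|}$ we may assume, as above, that $J$ contains the leaves indexed by $S\setminus(I\cup\{a\})$. This set is nonempty, so the leaf indexed by $a$ is unconstrained and the quotient is contractible.

All structure maps of the weight are thus equivalences. Transport to the corner $I=\emptyset$ identifies it with a constant sphere, and $\Phi$ is a suspension of $\hocolim_\A$. This identification is natural in $F$, so it respects the action of $C_2$.

\proofpart{Step 3: a general poset}
Apply the previous steps to $D\sqcup M_{|Z|}$, with leaves indexed by $Z$. As the downward closed family take the pairs $(I,J)$ such that $I$ is contained in some $f(z)$, the set $J$ is a chain in $Z$, and $I\subset f(z)$ for all $z\in J$. By Lemma~\ref{lem:gadget} we obtain the homotopy colimit of $F(I)$ over those pairs with $J\neq\emptyset$.

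The maps $F(I)\to F(f(\max J))$ give a natural map from this colimit to $\hocolim_ZF\circ f$. For $F=P_{I_0}$ both sides are the suspension spectrum of the nerve of $\{z:f(z)\supset I_0\}$ with a disjoint basepoint, and the map is an equivalence. The functors $P_{I_0}$ generate all diagrams under colimits and desuspensions, so it is always an equivalence.

\proofpart{Step 4: a knot}
If $L$ has several components, some region of the diagram is bordered by two of them. View these two arcs as $e$ and replace them with $\sigma^n$. This joins the two components. By \eqref{eq:two}, for large $n$ it only shifts the lowest part of $\X(L)$. Repeat until a knot is obtained.
\end{proof}

\section{Configurations of four points}\label{sec:conf}

\subsection{A class of order two}
For a graph $\Gamma$ let $\Conf_n(\Gamma)$ be the unordered configuration space. Let $\Conf_n^\square(\Gamma)$ be the cube complex inside it whose cells are products of $n$ pairwise disjoint closed cells of $\Gamma$. We use two known results.
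\begin{itemize}
\item The complex $\Conf_n^\square(\Gamma)$ is a deformation retract of $\Conf_n(\Gamma)$ if $\Gamma$ is subdivided finely enough. For $n=2$ it suffices that $\Gamma$ is simple \cite{Abr}.
\item If $\Gamma$ is $3$-connected and nonplanar and $n\geq2$, then $H_1(\Conf_n(\Gamma))\cong\Z^{b_1(\Gamma)}\oplus\Z/2$ \cite{KP}.
\end{itemize}
The sign of a permutation is a class $\sgn\in H^1(\Conf_n(\Gamma);\Z/2)$. Let $c$ be its integral Bockstein, which is the first Chern class of the complexified sign line bundle.

\begin{proposition}\label{prop:four}
For the complete graph $K_{15}$, the reduction of $c^2$ in $H^4(\Conf_4(K_{15});\Z/4)$ is nonzero.
\end{proposition}
\begin{proof}
Choose three disjoint copies $A_1,A_2,A_3$ of $K_5$ in $K_{15}$. Fix a generic drawing $p\colon K_{15}\to\mathbb C$ in which they lie in disjoint disks, each with a single crossing. As in van Kampen's obstruction, the product $\Delta_p=\prod_{i<j}(p(x_i)-p(x_j))$ is a section of the complexified sign bundle, and its zeros represent $c$.

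Let $\beta_i$ be the sum of all $2$-cells of $\Conf_2^\square(A_i)$, oriented arbitrarily. Every $1$-cell lies in two $2$-cells, so $\partial\beta_i=2\alpha_i$ for a cycle $\alpha_i$. The cocycle $c$ takes the value $\pm1$ on $\beta_i$, whence $\sgn(\alpha_i)=1$.

Let $\{i,j,k\}=\{1,2,3\}$, and let $K_{10}$ be the complete graph on the vertices of $A_i$ and $A_j$. Both $\alpha_i$ and $\alpha_j$ represent the unique element of order two in $H_1(\Conf_2^\square(K_{10}))$. So there is a $2$-chain $\gamma_k$ in this complex with $\partial\gamma_k=\alpha_i+\alpha_j$. Consider the $4$-chain
\[
 z=\beta_1\beta_2+\beta_2\beta_3+\beta_3\beta_1-2(\gamma_1\beta_1+\gamma_2\beta_2+\gamma_3\beta_3)
\]
in $\Conf_4^\square(K_{15})$. Its boundary is $-4\sum\gamma_k\alpha_k$, so $z$ is a cycle modulo $4$.

Let $p'$ be a small generic perturbation of $p$. The class $c^2$ is represented by the common zeros of $\Delta_p$ and $\Delta_{p'}$. Such a zero consists of the two preimages of a crossing of $p$ and the two preimages of a crossing of $p'$. It lies in $\Conf_4^\square$ exactly when the four edges involved are pairwise disjoint, and then it is interior to a $4$-cell. Exchanging the roles of the two crossings gives a second zero in the same cell. It has the same sign, since the exchange permutes two complex coordinates.

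So the value of this cocycle on a $4$-cell is twice the signed count of the ways to divide its edges into two crossing pairs. Modulo $4$ it vanishes on $2\gamma_k\beta_k$ and equals $2$ on each $\beta_i\beta_j$. Hence $c^2(z)\equiv6\equiv2\pmod4$.
\end{proof}

\subsection{The diagram}
Fix a subdivision $\Gamma_1$ of $K_{15}$ for which $B=\Conf_4^\square(\Gamma_1)$ is a deformation retract of the configuration space. This is a connected complex of dimension $4$.

Choose three edges of $\Gamma_1$ at a vertex of $K_{15}$. Let $\alpha$ be the loop in $B$ that starts with points at the far ends of two of these edges and exchanges them in three moves, each taking a point to the vacant end. The other two points rest at distant vertices. Draw $\Gamma_1$ generically in the plane, with no crossings near the points visited by $\alpha$. Let $\Gamma$ be a much finer subdivision of $\Gamma_1$.

Thicken the drawing of $\Gamma$ to a band surface, and cut it by an arc across the middle of each edge. The boundary of the surface together with these arcs is a trivalent graph $G$. Call the arcs \emph{rungs} and the other edges of $G$ \emph{rails}. Each vertex $u$ of $\Gamma$ is surrounded by a \emph{polygon} of alternating rails and rungs. We arrange that each crossing of the drawing is a place where the rails of one polygon pass over those of another, and that no polygon takes part in two crossings.

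Now thicken $G$, and put a half twist in the band along each of its edges. The boundary is a link diagram $D$, in which we mark the half twists. A resolution of a half twist either leaves the band intact or cuts it. We choose the twists so that the $0$-resolution leaves a rail intact and cuts a rung. For a set $I$ of marked crossings let $G_I$ be the spanning subgraph of intact edges, and put
\[
 s(I)=b_1(G_I)+\#\{\text{rungs in }I\}.
\]
Adding an element to $I$ increases $s$ by $0$ or $1$.

Suppose that the rails in $I$ belong to pairwise disjoint polygons. Retract the stubs of the cut bands. The remaining components are embedded in the plane, and when two of them overlap, one lies above the other. So second and third Reidemeister moves turn $D_I$ into $b_0(G_I)+b_1(G_I)$ disjoint circles. Counting the Euler characteristic of $G_I$, we get
\begin{equation}\label{eq:low}
 \low\X_D(I)=d_0-4s(I)
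\end{equation}
for a constant $d_0$, and the lowest part is a suspension of $(C_2)_+$. If also $I\cup\{a\}$ is such a set and $s(I\cup\{a\})=s(I)$, then the edge $I\to I\cup\{a\}$ is an equivalence on lowest parts. Indeed, the same moves turn its cofiber into a diagram with a single kink with factor $t^3$, and this diagram has $\low$ larger by $4$.

The barycentric subdivision of $\Gamma$ has vertices $u$ and $e$, which are the vertices and edges of $\Gamma$, and it has edges $(u,e)$. Define
\[
 f(u)=\{\text{rails around }u\},\qquad f(e)=\{\text{rung of }e\},\qquad f(u,e)=f(u)\cup f(e).
\]
Each of these sets has $s=1$. Subdivide $B$ into products of four such cells, let $Z$ be its face poset, and extend $f$ to $Z$ by taking unions. The four factors of a cell are far apart in $\Gamma$, so $s(f(z))=4$.

By \eqref{eq:low}, the map $f$ satisfies the hypothesis of Theorem~\ref{thm:colim} with $d=d_0-16$. Moreover, $\X_D^d\circ f$ sends all arrows to equivalences. It is thus a local system $\zeta$ on $B$ whose fiber is a suspension of $(C_2)_+$. Its monodromy on homology takes values in the units $\pm1,\pm\pi$ of $\Z_\pi$. Let $w\in H^1(B;\Z/2)$ be the exponent of $\pi$.

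\subsection{The monodromy}

\begin{proposition}\label{prop:mono}
The integral Bockstein of $w$ is $c$.
\end{proposition}
\begin{proof}
The map $H_1(B)\to H_1(K_{15})$ is onto, so by \cite{KP} its kernel is $\Z/2$. The loop $\alpha$ runs through each edge once in each direction and has $\sgn(\alpha)=1$, so it generates this kernel. We shall show that $w(\alpha)=1$. Then $w+\sgn$ factors through the free group $H_1(K_{15})$ and has zero Bockstein.

Let $Y\subset\Gamma$ be the tree in which the two points move. Keep marked only the edges of its polygons, and resolve the other marked crossings as they are along $\alpha$. Lemma~\ref{lem:rules} removes all unmarked crossings. The circles away from $Y$ give a fixed last factor in all monomials below, which we omit.

Choose one rail in each polygon of $Y$ as its \emph{key}, and $0$-resolve all other rails of these polygons throughout the loop. Since $Y$ is a tree, this does not change $s$, so it does not change the monodromy. With all keys and rungs $1$-resolved we now have one circle. The keys and the rungs inside $Y$ are chords on it, indexed by the vertices of the barycentric subdivision of $Y$, and two chords are interlaced exactly when the vertices are adjacent. The loop is a sequence of hops
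\[
 \{a,b\}\subset\{a,a',b\}\supset\{a',b\},
\]
where $a$ and $a'$ are interlaced and $b$ is interlaced with neither.

We compute in the Khovanov cube, whose arrows make the sets smaller. The lowest degree is spanned by the product of all circles. For a $0$-resolved chord $a$ that joins two different circles, put $\ell_a=x_1+\pi x_2$, where $x_1$ and $x_2$ are at the tail and the head of its arrow. Note that $\ell_ax_1=\ell_ax_2$.

Let $\theta(a,b)$ be the product of $\epsilon$ along a path from $\{a,b\}$ to $\emptyset$. The two paths bound a face that merges three circles into one, so they give the same value. Normalize the generator at $\{a,b\}$ as
\[
 g(a,b)=\theta(a,b)\,\ell_a\ell_b\,x,
\]
where $x$ is any of the three circles. Then $g(b,a)=\pi g(a,b)$.

The resolution $\{a,a',b\}$ has two circles, and its generator is $\ell_bx$. The split along $a'$ creates precisely the two circles joined by $a$. So, before the edge assignment is applied, it sends $\ell_bx$ to $\ell_a\ell_bx$ or to $\pi\ell_a\ell_bx$, depending only on the arrows at $a$ and $a'$. The same holds with $a$ and $a'$ exchanged.

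The remaining constants are the products of $\epsilon$ along the two paths from $\{a,a',b\}$ to $\emptyset$ that pass through $\{b\}$. Their ratio is the value of $\psi$ on the ladybug formed by $a$ and $a'$, and it does not depend on $b$.

Hence the hop takes $g(a,b)$ to $\kappa(a,a')\,g(a',b)$, where $\kappa(a,a')\in\{1,\pi\}$ is symmetric and independent of $b$. Along $\alpha$ every such constant occurs twice and the two points change places. So the monodromy is $\pi$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Comparing two twists}
For a $C_2$-spectrum $T$ write $\zeta[T]=(\zeta\wedge T)_{hC_2}$. The local systems $\zeta_l=\zeta[T_l]$ are stable spherical fibrations on $B$. We do not know $\zeta$ beyond its monodromy on homology, but this suffices to compare them.

\begin{proposition}\label{prop:compare}
If $r\equiv4\pmod8$, then $\zeta_{l+r}$ is not equivalent to $\zeta_l$.
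\end{proposition}
\begin{proof}
Replacing $\zeta$ with a suspension of $\zeta\wedge T_l$ does not change $w$. So we may assume that $l=0$ and that the fiber is $(C_2)_+$. The fiber of $\zeta[T]$ is then the underlying spectrum of $T$, so $\zeta[-]$ commutes with Postnikov truncations.

Four copies of the sign bundle are trivial over $\mathbb RP^3=Sp(1)/C_2$. Hence $\tau_{\leq2}T_r\simeq\tau_{\leq2}\Sph$ with the trivial action. The spectrum $\tau_{\leq2}\Sph$ has no homology in degrees $1$, $2$ and $3$. So, with $\pi_3=\pi_3\Sph$, the $k$-invariant of $\tau_{\leq3}T_r$ lies in
\[
 H^4\big((BC_2)_+\wedge\tau_{\leq2}\Sph;\pi_3\big)=H^4(\tau_{\leq2}\Sph;\pi_3)\oplus H^4(BC_2;\pi_3).
\]
Its first component is the $k$-invariant $k_0$ of the sphere. Its second component $\vartheta$ is the composite of $\tau_{\leq2}\Sph\to H\Z$ with a $\Z$-linear equivariant map $H\Z\to\Sigma^4H\pi_3$. The effect of $\zeta[-]$ on a $\Z$-linear map depends only on the local system $H_0(\zeta)$.

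It follows that $\tau_{\leq3}(\zeta_r\wedge\zeta_0^{-1})$ is the extension of the constant system $\tau_{\leq2}\Sph$ with $k$-invariant $k_0+w^*\vartheta$. The same is true of $\tau_{\leq3}(w^*T_r)$, so these two truncations are equivalent.

Suppose that $\zeta_r\simeq\zeta_0$. Then $\tau_{\leq3}(w^*T_r)$ has a section of degree $\pm1$, and since $\dim B=4$ the section lifts to $w^*T_r$. Let $\xi$ be the real line bundle with $w_1(\xi)=w$. We conclude that $r\xi$ is stably fiber homotopy trivial, so its classifying map lifts to $G/O$.

Let $\lambda\in H^4(BSpin;\Z)$ be the generator with $2\lambda=p_1$. The space $G/O$ is simply connected, with $\pi_2=\Z/2$, $\pi_3=0$, $\pi_4=\Z$ and first $k$-invariant $\beta Sq^2$, and the map $\pi_4(G/O)\to\pi_4(BO)$ has index $24$ \cite{MM}. So $H^4(G/O;\Z)$ is infinite cyclic, and its generator takes the value $\pm2$ on a generator of $\pi_4$. Thus $\lambda$ pulls back to $\pm12$ times this generator, and $\lambda(r\xi)\in12H^4(B;\Z)$.

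On the other hand, $4\xi$ is the $SU(2)$-bundle given by two copies of $\xi\otimes\mathbb C$. By Proposition~\ref{prop:mono} it has $\lambda(4\xi)=-c_2=-c^2$. As $r/4$ is odd and $2c=0$, we get $\lambda(r\xi)=c^2$. This contradicts Proposition~\ref{prop:four}.
\end{proof}

\subsection{Failure of periodicity}
Different spherical fibrations may have equivalent Thom spectra. We rule this out by changing the base so that one of the two fibrations is cancelled.

\begin{theorem}\label{thm:main}
For every $l\geq0$ there are a knot $K$ and an integer $j$ such that
\[
 X_l^j(K)\not\simeq X_m^j(K)\qquad\text{for all }m\geq0\text{ with }m\equiv l+4\pmod8.
\]
In particular, the stable homotopy type of $X_l^j$ does not depend only on $l$ modulo $4$, either for the even or for the odd spectra.
\end{theorem}
\begin{proof}
Suspend $\zeta$ so that its fiber is $(C_2)_+$. As $B$ is finite, for some $n>4$ there is a fibration $E\to B$ with fiber $S^n$ and a section, whose fiberwise suspension spectrum is $\Sigma^n\zeta_l^{-1}$. The space $E$ has the homotopy type of a finite complex. By simplicial approximation, $E\to B$ is modelled by an order-preserving map $Z'\to Z$ of finite posets.

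Apply Theorem~\ref{thm:colim} to the composite of this map with $f$. The homotopy colimit of a spherical fibration is its Thom spectrum. So by \eqref{eq:twist} we obtain a knot $K$ and integers $a,j$ such that, for all $m$,
\[
 \Sigma^aX_m^j(K)\simeq E^{\zeta_m}\simeq B^{\zeta_m}\vee\Sigma^nB^{\zeta_m\wedge\zeta_l^{-1}}.
\]
For $m=l$ the second summand is $\Sigma^n\Sigma^\infty B_+$, and the first has no homology above degree $4$. Hence $\Sigma^aX_l^j(K)$ has a map to $\Sph^n$ that is an isomorphism on $H_n$.

Suppose that $X_m^j(K)\simeq X_l^j(K)$ for some $m\equiv l+4\pmod8$. Restricting this map to the second summand gives a map $B^{\zeta_m\wedge\zeta_l^{-1}}\to\Sph$ of degree $\pm1$ on the fiber. Such a map is a trivialization of the spherical fibration \cite{Ati}. Thus $\zeta_m\simeq\zeta_l$, contradicting Proposition~\ref{prop:compare}.
\end{proof}

\begin{remark}
The even and odd homologies differ \cite{ORS}, and the second Steenrod square separates $X_l$ from $X_m$ when $m\equiv l+2\pmod4$ \cite[Theorems 1.1 and 1.7]{Raj}. Together with Theorem~\ref{thm:main}, this shows that $X_l$ and $X_m$ are different link invariants whenever $l\not\equiv m\pmod8$. Our base has dimension $4$, so the argument says nothing about $X_l$ and $X_{l+8}$. The knots it produces are very large, and we make no attempt to find a small one.
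\end{remark}

\end{document}
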